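# Exactly when oscillations and differences characterize Triebel–Lizorkin–Morrey spaces on domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hovemann and Weimar characterized the spaces $\mathcal E^s_{u,p,q}(\Omega)$ on Lipschitz domains by local oscillations and differences, under additional restrictions. We prove that, on an arbitrary domain, their oscillation characterization holds if and only if the domain satisfies the measure density condition and
$$d\max\{0,\tfrac1p-1,\tfrac1q-1,\tfrac1p-\tfrac1v,\tfrac1q-\tfrac1v\}<s<N.$$
On every locally uniform domain the difference characterization holds in exactly this range, even if only steps shorter than a fixed fraction of the distance to the boundary are used. The latter property characterizes locally uniform domains. This answers the three questions on these characterizations that they left open.

## 1. Introduction

### 1.1. Setting

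Throughout, $0<p\le u<\infty$, $0<q,v,T\le\infty$, $0<R<\infty$, $s\in\mathbb R$, $d,N\in\mathbb N$, and $\mu=\min\{p,q\}$. Infinite exponents carry the usual modifications. A *domain* is a nonempty connected open set $\Omega\subseteq\mathbb R^d$. We put $\rho(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$, and $\mathcal P$ denotes the polynomials of degree less than $N$.

The Morrey quasi-norm is
$$\|g\|_{\mathcal M}=\sup_{B\text{ ball}}|B|^{1/u-1/p}\|g\|_{L_p(B)},\qquad \|(g_j)\|_{\mathcal M(\ell_q)}=\big\|\,\|(g_j)_j\|_{\ell_q}\big\|_{\mathcal M}.$$
Functions on $\Omega$ are extended by zero inside these quasi-norms and inside maximal operators.

Let $0\le\varphi_0\in C_c^\infty(\mathbb R^d)$ equal $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge3/2$. Put $\phi_0=\mathcal F^{-1}\varphi_0$, $\phi=\mathcal F^{-1}(\varphi_0-\varphi_0(2\,\cdot))$, and $\phi_l=2^{ld}\phi(2^l\cdot)$ for $l\ge1$. The space $\mathcal E=\mathcal E^s_{u,p,q}(\mathbb R^d)$ consists of the tempered distributions with
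$$\|F\|_{\mathcal E}=\|(2^{ls}\phi_l*F)_{l\ge0}\|_{\mathcal M(\ell_q)}<\infty.$$
The space $\mathcal E(\Omega)$ consists of their restrictions to $\Omega$, with the quotient quasi-norm. For $u=p$ it is $F^s_{p,q}(\Omega)$.

For measurable $f:\Omega\to\mathbb C$, $x\in\Omega$ and $t>0$, define
$$O_vf(x,t)=t^{-d/v}\inf_{P\in\mathcal P}\|f-P\|_{L_v(B(x,t)\cap\Omega)},\qquad D_vf(x,t)=t^{-d/v}\|h\mapsto\Delta_h^Nf(x)\|_{L_v(V(x,t))},$$
where $V(x,t)=\{h:|h|<t,\ x+kh\in\Omega\text{ for }k=0,\dots,N\}$. Let $L(f)$ be either one of
$$\|f\|_{\mathcal M},\qquad \big\|\,\Omega\ni x\mapsto\|f\|_{L_v(B(x,R)\cap\Omega)}\big\|_{\mathcal M}.$$
For $0<\kappa\le\infty$, set
$$\|f\|_O=L(f)+\Big\|\Big(\int_0^T[t^{-s}O_vf(\cdot,t)]^q\frac{dt}t\Big)^{1/q}\Big\|_{\mathcal M},$$
$$\|f\|_{D,\kappa}=L(f)+\Big\|\Big(\int_0^{\min\{T,\kappa\rho(\cdot)\}}[t^{-s}D_vf(\cdot,t)]^q\frac{dt}t\Big)^{1/q}\Big\|_{\mathcal M}.$$
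The functionals of [HW] are $\|\cdot\|_O$ and $\|\cdot\|_{D,\infty}$. A functional *characterizes* $\mathcal E(\Omega)$ if $\mathcal E(\Omega)$ is exactly the set of measurable functions on which it is finite, and it is an equivalent quasi-norm there.

We use the conditions
$$d\max\Big\{0,\frac1\mu-1,\frac1\mu-\frac1v\Big\}<s<N,\tag{S}$$
$$|B(x,t)\cap\Omega|\ge ct^d\quad\text{for some }c>0\text{ and all }x\in\Omega,\ 0<t\le1.\tag{MD}$$
A domain is *locally uniform* (an $(\varepsilon,\delta)$-domain of Jones [J2]) if there are $\varepsilon,\delta\in(0,1]$ with the following property. Any $x,y\in\Omega$ with $|x-y|<\delta$ are joined by a curve $\gamma\subset\Omega$ such that
$$\operatorname{length}\gamma\le|x-y|/\varepsilon,\qquad \rho(z)\ge\varepsilon\min\{|z-x|,|z-y|\}\quad(z\in\gamma).$$
Special and bounded Lipschitz domains are locally uniform, and so is the Koch snowflake domain.

### 1.2. Previous results

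For $u>p$, the best results on these functionals that I know are those of Hovemann and Weimar [HW, Theorems 2 and 3], which build on [Ho]. Assuming (S), they prove:

- both characterizations on $\mathbb R^d$ (with $T\ge1$ for differences);
- the oscillation characterization on Lipschitz domains, and the difference characterization on special Lipschitz domains, if $v\ge1$ (and $p\ge1$ when $L(f)=\|f\|_{\mathcal M}$);
- the difference characterization on bounded *convex* Lipschitz domains, if $v=\infty$ and $p,q>1$.

Their final section asks whether $v\ge1$ and $p\ge1$ can be dropped, whether the restrictions in the last item can be removed, and whether (S) is necessary. Partial necessary conditions are given in [Ho]. The sequel [HW2] treats Besov–Morrey and Besov-type spaces on Lipschitz domains, again with $v\ge1$.

More is known for $u=p$.

- Seeger [Se] gave characterizations on uniform domains; see also [Tr, Theorem 1.118] for Lipschitz domains.
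- Shvartsman [Sh] treated oscillations under (MD) in the Banach range.
- Prats and Saksman [PS] and Prats [P] restricted first-order differences to Whitney balls in uniform domains, for $1\le q\le p$.
- For $0<s<1$, the necessity of (MD) for extension is due to Zhou [Z] and to Heikkinen, Ihnatsyeva and Tuominen [HIT], following the Sobolev case [HKT]; see also [AYY].
- Chikalov [Ch] describes traces on thick sets for $0<s<1$ and $p\ge1$, using different functionals.
- Christ and Seeger [CS] proved that $s>d/q$ is necessary for differences with $v=\infty$.

### 1.3. New results

Call $f$ a *test function* if it is the restriction to $\Omega$ of a function in $C_c^\infty(\mathbb R^d)$.

**Theorem 1.** *For every domain and every choice of the parameters and of $L$, the following are equivalent.*

*(a) $\|\cdot\|_O$ characterizes $\mathcal E(\Omega)$.*

*(b) $\|f\|_O\sim\|f\|_{\mathcal E(\Omega)}$ for all test functions $f$.*

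*(c) Conditions (S) and (MD) hold.*

*In this case there is a bounded linear extension operator $\mathcal E(\Omega)\to\mathcal E$ that depends only on $\Omega$ and $N$.*

**Theorem 2.** *Let $\Omega$ be a domain and $0<\kappa\le\infty$.*

*(a) If $\|f\|_{D,\kappa}\sim\|f\|_{\mathcal E(\Omega)}$ for all test functions $f$, then (S) and (MD) hold.*

*(b) If $\Omega$ is locally uniform, then $\|\cdot\|_{D,\kappa}$ characterizes $\mathcal E(\Omega)$ if and only if (S) holds.*

*(c) If $N=1$, then $\|\cdot\|_{D,\infty}$ characterizes $\mathcal E(\Omega)$ if and only if (S) and (MD) hold.*

**Theorem 3.** *Let $0<\kappa<1$. A domain is locally uniform if and only if $\|\cdot\|_{D,\kappa}$ characterizes $\mathcal E(\Omega)$ for all parameters satisfying (S).*

Thus all the additional restrictions in [HW] can be removed, and every inequality in (S) is necessary, including its strictness. Section 8 shows that Theorem 2(c) fails for every $N\ge2$. When $u=p$, parts of these theorems overlap with the work just listed. The contribution here is the exact answer for all $u,p,q,v,s,N$.

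## 2. Quoted tools

Let $M$ be the Hardy–Littlewood maximal operator and $M_ag=(M|g|^a)^{1/a}$. Let $\mathcal D_j$ be the half-open dyadic cubes of side $2^{-j}$, and put $\sigma=d\max\{0,1/\mu-1\}$.

**(T1) Maximal inequality** [TX, Lemma 2.5]. If $0<a<\mu$, then $\|(M_ag_j)\|_{\mathcal M(\ell_q)}\lesssim\|(g_j)\|_{\mathcal M(\ell_q)}$.

**(T2) Atoms** ([ST, Theorem 4.12], [Ro]; stated in [HMS, Section 2]). Let $s>0$. For $Q\in\mathcal D_j$, $j\ge0$, let $a_Q$ be smooth and supported in $3Q$, with $|\partial^\alpha a_Q|\le\lambda_Q2^{j|\alpha|}$ for $|\alpha|\le\lfloor s\rfloor+1$. Suppose its moments of order at most $\lfloor\sigma-s\rfloor$ vanish; this is no condition if $s>\sigma$. Then
$$\Big\|\sum_j\sum_{Q\in\mathcal D_j}a_Q\Big\|_{\mathcal E}\lesssim\Big\|\Big(2^{js}\sum_{Q\in\mathcal D_j}\lambda_Q\chi_Q\Big)_j\Big\|_{\mathcal M(\ell_q)},$$
and the series converges in $\mathcal S'$ when the right side is finite.

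**(T3) Multipliers** [Sa, Theorem 1.5]. Multiplication by a $C_c^\infty$ function is bounded on $\mathcal E$.

**(T4) Restriction** [HW, Theorems 2(i), 3(i) and Proposition 1]. If (S) holds and $\Omega\subseteq\mathbb R^d$ is any domain, then $\mathcal E(\Omega)\subset L^{\rm loc}_{\max\{1,p,v\}}(\Omega)$ and $\|f\|_O+\|f\|_{D,\infty}\lesssim\|f\|_{\mathcal E(\Omega)}$.

**(T5) Whitney's inequality** [DL, Theorem 1.4]. For a ball $B$, $0<w\le1$ and $f\in L_w(B)$,
$$\inf_{P\in\mathcal P}\|f-P\|_{L_w(B)}\le C(d,N,w)\sup_h\|\Delta_h^Nf\|_{L_w(\{x:\ x,\,x+Nh\in B\})}.$$

**(T6) Polynomials** (from the Remez inequality of [BG]). If $E\subset B(x,t)$, $|E|\ge\theta t^d$ and $P\in\mathcal P$, then
$$\sup_{B(x,At)}t^{|\alpha|}|\partial^\alpha P|\le C(d,N,w,\theta,A)\,t^{-d/w}\|P\|_{L_w(E)}.$$

We also use some elementary facts. We have $\|g\|_{\mathcal M}\le\|g\|_{L_u}$, and $\|\chi_B\|_{\mathcal M}=|B|^{1/u}$ for balls $B$. For $w\le v$ we have $O_w\lesssim O_v$ and $D_w\lesssim D_v$. If $X$ is $O_v$ or $D_v$, then $(Xf)^{\min\{1,v\}}$ is subadditive in $f$, and $t^{d/v}Xf(x,t)$ is nondecreasing in $t$. Hence
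$$\big\|(2^{js}Xf(x,2^{-j}))_{j:\,2^{1-j}\le\tau}\big\|_{\ell_q}\lesssim\Big(\int_0^\tau[t^{-s}Xf(x,t)]^q\frac{dt}t\Big)^{1/q}.\tag{2.1}$$

## 3. Extension under the measure density condition

As in [Sh], the extension is built from local polynomial approximations. Here we arrange them directly into an atomic series.

**Proposition 4.** *Assume (MD) and $s>\sigma$. Fix $0<w\le1$ and $J\in\mathbb N_0$, and put $H(x)=\|f\|_{L_w(B(x,2^{-J})\cap\Omega)}$ for $x\in\Omega$. Then*
$$\|f\|_{\mathcal E(\Omega)}\lesssim\|H\|_{\mathcal M}+\big\|(2^{js}O_wf(\cdot,2^{-j}))_{j\ge J}\big\|_{\mathcal M(\ell_q)}.\tag{3.1}$$
*In particular, a measurable $f$ belongs to $\mathcal E(\Omega)$ if the right side is finite.*

*Proof.* Denote the right side by $W$ and assume $W<\infty$. Fix an integer $b$ with $2^b>15\sqrt d$ and put $j_0=J+b$. Let $(\eta_Q)_{Q\in\mathcal D_j}$ be smooth partitions of unity with $\operatorname{supp}\eta_Q\subset3Q$, obtained by dilating and translating one function.

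For $j\ge j_0$, let $\mathcal D_j^\Omega$ consist of the $Q\in\mathcal D_j$ with $3Q\cap\Omega\neq\emptyset$. For such $Q$ put $E_Q=5Q\cap\Omega$. By (MD), $|E_Q|\gtrsim|Q|$. Since $H<\infty$ a.e., $f\in L_w(E_Q)$. Choose $P_Q\in\mathcal P$ with
$$\|f-P_Q\|_{L_w(E_Q)}\le C\inf_{P\in\mathcal P}\|f-P\|_{L_w(E_Q)},$$
where $C$ is independent of $Q$. Then
$$\|P_Q-P\|_{L_w(E_Q)}\lesssim\|f-P\|_{L_w(E_Q)}\qquad(P\in\mathcal P).\tag{3.2}$$
For $Q\in\mathcal D_j^\Omega$ define
$$a_Q=\eta_QP_Q\quad(j=j_0),\qquad a_Q=\eta_Q\sum_{Q'\in\mathcal D^\Omega_{j-1}}\eta_{Q'}(P_Q-P_{Q'})\quad(j>j_0).$$
Put $g_{j_0}=H$ and $g_j=O_wf(\cdot,2^{b-j})$ for $j>j_0$.

If $\eta_Q\eta_{Q'}\not\equiv0$ and $y\in E_Q$, then $E_Q\cup E_{Q'}\subset B(y,2^{b-j})$. Apply (3.2) and (T6) to $Q$ and $Q'$, with $P$ a best approximation to $f$ on $B(y,2^{b-j})\cap\Omega$. For $j=j_0$ use $P=0$ instead. This gives
$$|\partial^\alpha a_Q|\le\lambda_Q2^{j|\alpha|}\quad(|\alpha|\le\lfloor s\rfloor+1),\qquad\lambda_Q=C'\inf_{E_Q}g_j.$$
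Since $|E_Q|\gtrsim|Q|$, we have $\Lambda_j:=\sum_{Q\in\mathcal D_j^\Omega}\lambda_Q\chi_Q\lesssim M_{\mu/2}\,g_j$. By (T1) and (T2), $F=\sum_j\sum_Qa_Q$ satisfies $\|F\|_{\mathcal E}\lesssim W$.

The series also converges absolutely in $L_1^{\rm loc}$. Indeed, for $\bar p=\min\{1,p\}$ and $U\in\mathcal D_0$,
$$\sum_{Q\in\mathcal D_j^\Omega,\,Q\subset U}\|a_Q\|_{L_1}\lesssim2^{-jd}\Big(\sum_{Q\in\mathcal D_j^\Omega,\,Q\subset U}\lambda_Q^{\bar p}\Big)^{1/\bar p}=2^{jd(1/\bar p-1)}\|\Lambda_j\|_{L_{\bar p}(U)}\lesssim2^{-j(s-\sigma)}W.$$

On $\Omega$ we have $\sum_{Q\in\mathcal D_j^\Omega}\eta_Q=1$. So the sum up to level $j$ telescopes there to $\sum_{Q\in\mathcal D^\Omega_j}\eta_QP_Q$. For $x\in3Q\cap\Omega$, (3.2) and (T6) give
$$|P_Q(x)-f(x)|\lesssim|Q|^{-1/w}\|f-f(x)\|_{L_w(E_Q)}.$$
For a.e. $x$ this tends to $0$ as $j\to\infty$, by Lebesgue's differentiation theorem applied to $|f-c|^w$ for $c$ in a countable dense set. Thus $F=f$ a.e. on $\Omega$. ∎

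If $w\le\min\{1,v\}$, $w<\mu$ and $2^{-J}\le R$, then
$$\|H\|_{\mathcal M}\lesssim L(f).\tag{3.3}$$
For the first choice of $L$ this follows from $H\lesssim M_wf$ and (T1). For the second it follows from Hölder's inequality.

**Sufficiency in Theorems 1 and 2(c).** Choose such $w$ and $J$, with $2^{1-J}\le T$ as well. Then (2.1), (3.1) and (3.3) give $\|f\|_{\mathcal E(\Omega)}\lesssim\|f\|_O$. The reverse inequality is (T4). For $N=1$, the choice $P=f(x)$ gives $O_vf\le D_vf$, so $\|\cdot\|_{D,\infty}$ also characterizes $\mathcal E(\Omega)$.

To obtain a linear operator, take $w=1$ and $J=0$, and let $P_Q$ be the image of $f$ under the $L_2(E_Q)$-orthogonal projection onto $\mathcal P$. By (T6) the kernel of this projection is $O(|E_Q|^{-1})$, so it is uniformly bounded on $L_1(E_Q)$. Hence $P_Q$ is an admissible choice, and $f\mapsto F$ is linear. Condition (S) implies (S) with $v=1$, so (T4) gives $W\lesssim\|f\|_{\mathcal E(\Omega)}$. ∎

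## 4. Differences on locally uniform domains

A locally uniform domain satisfies the corkscrew condition: for some $c_0,t_0\in(0,1]$,
$$\text{for all }x\in\Omega\text{ and }0<t\le t_0\text{ there is }x^*\in B(x,t)\text{ with }\rho(x^*)\ge c_0t.\tag{C}$$
Indeed, for small $t$, connectedness provides $y\in\Omega$ with $|x-y|=t$. Take $x^*$ on the curve joining $x$ to $y$, with $|x^*-x|=t/2$. Clearly (C) implies (MD).

The next lemma is the classical averaging of (T5).

**Lemma 5.** *Let $0<w\le1$, $B=B(z,r)$, $B(z,4Nr)\subset\Omega$ and $f\in L_w^{\rm loc}(\Omega)$. Then*
$$\inf_{P\in\mathcal P}\int_B|f-P|^w\lesssim\int_BD_wf(y,3r)^w\,dy.$$

*Proof.* Summing $\sum_{k,l=0}^N(-1)^{N+k+l}\binom Nk\binom Nlf(x+lh+kl\xi)$ in both orders gives
$$\Delta_h^Nf(x)=\sum_{k=1}^N(-1)^k\binom Nk\big[\Delta^N_{k\xi}f(x+kh)-\Delta^N_{h+k\xi}f(x)\big].$$
Let $x,x+Nh\in B$ and $|\xi|<r/N$. Every difference on the right is based at a point of $B$ and has step shorter than $3r$, so its nodes lie in $\Omega$. Take $w$-th powers, integrate in $x$, average in $\xi$, and apply (T5). ∎

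**Lemma 6.** *Let $\Omega$ be locally uniform and $0<w,\beta\le1$. There are $C,t_1>0$ such that, for $f\in L_w^{\rm loc}(\Omega)$, $x\in\Omega$ and $t\le t_1$,*
$$O_wf(x,t)^w\le Ct^{-d}\int_{B(x,Ct)\cap\Omega}D_wf\big(y,\beta\min\{t,\rho(y)\}\big)^w\,dy.$$

*Proof.* We use chains of Whitney balls, as in [J2] and [PS]. Call the integrand $G(y)$. The function $r(y)=\frac\beta{10N}\min\{t,\rho(y)\}$ is $\frac1{10}$-Lipschitz. Vitali's lemma gives balls $B_i=B(z_i,r(z_i))$ such that the $\frac1{10}B_i$ are disjoint and the $\frac12B_i$ cover $\Omega$. On $B_i$ we have $0.9\,r(z_i)\le r\le1.1\,r(z_i)$. So intersecting balls have comparable radii, and the $B_i$ have bounded overlap.

Let $P_i$ be a best $L_w(B_i)$ approximation to $f$, and put $e_i=|B_i|^{-1}\int_{B_i}|f-P_i|^w$. Lemma 5 gives $|B_i|e_i\lesssim\int_{B_i}G$. If $\frac12B_k$ meets $\frac12B_l$, then $|B_k\cap B_l|\gtrsim|B_k|$. By (T6), for each fixed $A$,
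$$\sup_{AB_k}|P_k-P_l|^w\lesssim e_k+e_l.\tag{4.1}$$

Let $t\le t_1=\min\{t_0,\delta/3\}$. Take $x^*$ from (C) and an index $i_*$ with $x^*\in\frac12B_{i_*}$. Suppose $B_i$ meets $B(x,t)$. Join $z_i$ to $x^*$ by a curve $\gamma$ as in the definition of local uniformity. Its length is at most $3t/\varepsilon$.

For $z\in\gamma$, either $\rho(z)\ge\varepsilon|z-z_i|$ or $\rho(z)\ge\varepsilon|z-x^*|$. In the second case $c_0t\le\rho(x^*)\le(1+1/\varepsilon)\rho(z)$. So in both cases $r(z)\gtrsim|z-z_i|$. It follows that every ball $B_k$ meeting $\gamma$ satisfies
$$B_i\subset AB_k,\qquad B_k\subset B(x,Ct),$$
with uniform constants $A$ and $C$.

Since $\gamma$ is connected, $i$ is linked to $i_*$ by a finite chain of distinct indices whose half-balls meet $\gamma$ and intersect consecutively. Put $K=\{k:B_k\subset B(x,Ct)\}$. As $w\le1$, (4.1) yields
$$\int_{B_i}|f-P_{i_*}|^w\lesssim|B_i|\sum_{k\in K:\ B_i\subset AB_k}e_k.$$
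Sum over $i$ and use $\sum_{i:B_i\subset AB_k}|B_i|\lesssim|B_k|$. We obtain
$$\int_{B(x,t)\cap\Omega}|f-P_{i_*}|^w\lesssim\sum_{k\in K}|B_k|e_k\lesssim\int_{B(x,Ct)\cap\Omega}G.\qquad∎$$

**Sufficiency in Theorem 2(b).** By (T4) it remains to prove $\|f\|_{\mathcal E(\Omega)}\lesssim\|f\|_{D,\kappa}$. We may assume $\kappa\le1$ and $\|f\|_{D,\kappa}<\infty$. Take $w$ as in (3.3), $\beta=\kappa/4$, and $2^{-J}\le\min\{t_1,R,T/2\}$. Since $L(f)<\infty$, we have $f\in L_w^{\rm loc}(\Omega)$.

For $j\ge J$ put $g_j(y)=2^{js}D_wf(y,2^{-j})$ if $2^{1-j}\le\kappa\rho(y)$, and $g_j(y)=0$ otherwise. By (2.1), $\|(g_j)\|_{\mathcal M(\ell_q)}\lesssim\|f\|_{D,\kappa}$.

Given $k\ge J$ and $y\in\Omega$, choose $j$ with $2^{-j-1}<\beta\min\{2^{-k},\rho(y)\}\le2^{-j}$. Then $j\ge k$ and $2^{1-j}\le\kappa\rho(y)$. Lemma 6 therefore gives
$$2^{ks}O_wf(\cdot,2^{-k})\lesssim M_wG_k,\qquad G_k=\sup_{j\ge k}2^{(k-j)s}g_j.$$
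Since $s>0$, we have $\|(G_k)\|_{\ell_q}\lesssim\|(g_j)\|_{\ell_q}$ pointwise. Now apply (T1), (3.1) and (3.3). ∎

## 5. Necessity of (S)

Let $\|\cdot\|_*$ be $\|\cdot\|_O$ or $\|\cdot\|_{D,\kappa}$, and let $X$ be $O_v$ or $D_v$ accordingly. Assume that $\|f\|_*\sim\|f\|_{\mathcal E(\Omega)}$ on $C_c^\infty(\Omega)$.

Fix $U\in\mathcal D_{k_0}$, $k_0\ge0$, with $\overline{5U}\subset\Omega$ and $\operatorname{diam}U<R$. Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $3U$. Choose $\tau>0$ so small that, for $x\in U$, we have $B(x,N\tau)\subset3U$ and the $t$-integral in $\|\cdot\|_*$ includes $(0,\tau)$. Note that $L(f)\gtrsim\|f\|_{L_{\min\{p,v\}}(U)}$. By (T3), $\|f\|_{\mathcal E(\Omega)}\sim\|f\|_{\mathcal E}$ if $f$ is supported in $U$.

### Step 1: $0<s<N$

Let $e_j(x)=\exp(2\pi\mathrm i\,2^jx_1)$ for $j>k_0$. For finite sums,
$$\Big\|\zeta\sum c_je_j\Big\|_{\mathcal E}\lesssim\|(2^{js}c_j)\|_{\ell_q}.\tag{5.1}$$
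To see this, take a Schwartz function $\theta$ with Fourier support in the unit ball and no zeros on $\operatorname{supp}\zeta$. Then $\phi_l*(\theta e_j)$ vanishes unless $|l-j|\le C$, and it is $O((1+|x|)^{-2d/u})$ uniformly in $j$ and $l$. This proves (5.1) with $\theta$ in place of $\zeta$. Now multiply by $\zeta/\theta$ and use (T3).

Put $S_n=\sum_{j=k_0+1}^{k_0+n}e_j$. The means of $|S_n|^2$ and $|S_n|^4$ over $U$ are $n$ and at most $2n^2$. By Hölder's inequality, $\|S_n\|_{L_a(U)}\gtrsim\sqrt n$ for each $a>0$. Each of the following cases now contradicts (5.1).

- *$s<0$.* Here $L(\zeta e_j)=L(\zeta)>0$ for all $j$.
- *$s=0$, $q=\infty$.* Here $L(\zeta S_n)\gtrsim\sqrt n$.
- *$s=0$, $q<\infty$.* For $x\in U$ and $2^{-j}\le t\le\tau$ we have $X(\zeta e_j)(x,t)\gtrsim1$. For differences, use $|\Delta_h^Ne_j|=|e_j(h)-1|^N$. For oscillations, $B(x,t)$ contains $\gtrsim(2^jt)^d$ disjoint balls of radius $2^{-j}$, and on each the best approximation error is $c2^{-jd/v}$. So $\|\zeta e_j\|_*\gtrsim j^{1/q}$ for large $j$.
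- *$s\ge N$.* For smooth $f$ and $x\in U$, Taylor's formula and the equivalence of quasi-norms on polynomials of degree at most $N$ give
$$\liminf_{t\to0}t^{-N}Xf(x,t)\gtrsim|\partial_1^Nf(x)|.$$
Hence $\|\zeta e_j\|_*=\infty$ unless $s=N$ and $q=\infty$. In that case $\|\zeta\sum_{j=k_0+1}^{k_0+n}2^{-jN}e_j\|_*\gtrsim\|S_n\|_{L_p(U)}\gtrsim\sqrt n$.

From now on $0<s<N$.

### Step 2: sparse lattices of bumps

The use of sparse, independent sets at many scales is inspired by [CS]. Taking the lattices very fine removes the influence of $u$.

Fix $0\ne\psi\in C_c^\infty((0,1)^d)$. Let $m$ be a large integer. Put $n=1$ if $p\le q$ and $n=2^{md}$ if $q<p$, and let $\nu=n2^{-md}$. Let $G>m+k_0$ be an integer, sufficiently large in terms of $m$. Implicit constants below do not depend on $m$ or $G$. For $1\le i\le n$ define
$$k_i=iG,\qquad j_i=k_i+m,\qquad Z_i=2^{-k_i}\mathbb Z^d\cap U,\qquad E_i=Z_i+2^{-j_i}[0,1)^d,$$
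$$f_i=2^{-j_is}\sum_{z\in Z_i}\psi(2^{j_i}(\cdot-z)),\qquad f=\sum_{i=1}^nf_i.$$

*Upper bound.* We claim that
$$\|(\chi_{E_i})_i\|_{\mathcal M(\ell_q)}\lesssim\nu^{1/\mu}.\tag{5.2}$$
Suppose $p\le q$. Balls $B$ of radius at least $2^{-G}$ satisfy $|B\cap E_1|\lesssim2^{-md}\min\{|B|,|U|\}$, so they contribute $O(2^{-md/p})$ to the Morrey supremum. Smaller balls contribute $O(2^{-Gd/u})$, which is smaller when $G$ is large.

Suppose $q<p$. The sets $E_i$ are determined by disjoint blocks of binary digits. They are therefore independent events of probability $1/n$ in $U$. The mean of $\exp(\sum_i\chi_{E_i})$ over $U$ is $(1+(e-1)/n)^n\le e^{e-1}$. So $(\sum_i\chi_{E_i})^{1/q}$ is bounded in $L_u$, and (5.2) follows.

*Lower bound.* Fix constants $0<c_1\le1/4$ and $C_0\in\mathbb N$. For integers $l$ with $k_i+C_0\le l\le j_i-C_0$, let
$$A_{i,l}=Z_i+\{y\in[0,\infty)^d:\ c_12^{-l-1}<|y|\le c_12^{-l}\}\subset U.$$
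Suppose that, for some $0<b\le\infty$ and all these $i,l$, functions $Y_l\ge0$ satisfy
$$Y_l\gtrsim2^{-(j_i-l)(s+d/b)}\quad\text{on }A_{i,l}.\tag{5.3}$$
Then, for large $m$,
$$s\le d(1/\mu-1/b)\quad\Longrightarrow\quad\|(Y_l\chi_U)_l\|_{\mathcal M(\ell_q)}\gtrsim(m\nu)^{1/\mu}.\tag{5.4}$$
Indeed, $|A_{i,l}|\sim2^{(k_i-l)d}$, and $Y_l^\mu\gtrsim2^{(l-j_i)d}$ on $A_{i,l}$. Thus $\int_{A_{i,l}}Y_l^\mu\gtrsim2^{-md}$, and there are $\gtrsim nm$ such integrals. Up to a constant, their sum is at most the $\mu$-th power of the quasi-norm in (5.4). For $q<p$ this follows from Hölder's inequality on $U$. For $p\le q$ it holds because the sets $A_{1,l}$ are disjoint.

*Different scales do not interfere.* We have $\|f_{i'}\|_\infty\lesssim2^{-j_{i'}s}$ and $\|\nabla^Nf_{i'}\|_\infty\lesssim2^{j_{i'}(N-s)}$, and all moments of $\phi$ vanish. Hence, for $i'\ne i$ and $k_i\le l\le j_i$,
$$2^{ls}\big(Xf_{i'}(x,2^{-l})+|\phi_l*f_{i'}(x)|\big)\lesssim2^{-(G-m)\min\{s,N-s\}}.$$
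For fixed $m$ this tends to $0$ as $G\to\infty$. So to verify (5.3) for $Y_l=2^{ls}Xf(\cdot,2^{-l})$ or $Y_l=2^{ls}|\phi_l*f|$, we may replace $f$ by $f_i$.

### Step 3: $s>d(1/\mu-1/v)$

Choose $\psi$ with the vanishing moments required in (T2). By (5.2), $\|f\|_{\mathcal E}\lesssim\nu^{1/\mu}$.

Take $c_1=1/4$ and $t=2^{-l}$. Let $x\in A_{i,l}$, with corresponding lattice point $z\in Z_i$, and put $Q=z+2^{-j_i}[0,1)^d$. If $C_0$ is large, then:

- $Q\subset B(x,t/2)\setminus B(x,t/16)$;
- $\operatorname{diam}Q<t/(16N)$;
- no other cube of $E_i$ meets $B(x,Nt)$.

Since $\psi$ is not a polynomial on the unit cube,
$$O_vf_i(x,t)\ge t^{-d/v}\inf_{P\in\mathcal P}\|f_i-P\|_{L_v(Q)}\gtrsim2^{-j_is}(2^{j_i}t)^{-d/v}.$$
If $x+Nh\in Q$, none of the other nodes $x+kh$ lies in $E_i$. So $|\Delta_h^Nf_i(x)|=|f_i(x+Nh)|$, and $D_vf_i(x,t)$ has the same lower bound.

Thus $Y_l=2^{ls}Xf(\cdot,2^{-l})$ satisfies (5.3) with $b=v$. If $s\le d(1/\mu-1/v)$, then (5.4) and (2.1) give $\|f\|_*\gtrsim m^{1/\mu}\|f\|_{\mathcal E}$. This is a contradiction for large $m$.

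### Step 4: $s>d(1/\mu-1)$

Now choose $\psi\ge0$. Since $\phi(0)>0$, we can fix $c_1$ with $\operatorname{Re}\phi\ge\phi(0)/2$ on $B(0,2c_1)$. Let $x\in A_{i,l}$, with lattice point $z$, and let $C_0$ be large. The bump at $z$ contributes at least $c\,2^{-j_is}2^{(l-j_i)d}$ to $\operatorname{Re}(\phi_l*f_i)(x)$. The other bumps contribute in absolute value at most
$$C2^{-j_is}2^{(l-j_i)d}\sum_{z'\in Z_i\setminus\{z\}}(2^l|z'-z|)^{-d-1}\le C'2^{-C_0}\,2^{-j_is}2^{(l-j_i)d}.$$
So $Y_l=2^{ls}|\phi_l*f|$ satisfies (5.3) with $b=1$. If $s\le d(1/\mu-1)$, it follows that $\|f\|_{\mathcal E}\gtrsim(m\nu)^{1/\mu}$. We obtain a contradiction by proving $\|f\|_*\lesssim\nu^{1/\mu}$.

By Steps 1 and 3 there is $0<a<\mu$ with $a\le v$ and
$$\epsilon:=\min\{N-s,\ s-d(1/a-1/v)\}>0.$$
Put $\omega_i(t)=\min\{2^{j_i}t,(2^{j_i}t)^{-1}\}$. We claim that
$$t^{-s}Xf_i(x,t)\lesssim\omega_i(t)^\epsilon M_a\chi_{E_i}(x)\qquad(x\in\Omega,\ t>0).\tag{5.5}$$
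We may assume that $B(x,Nt)$ meets $E_i$, since otherwise the left side is zero.

If $t\le2^{-j_i}$, then $M_a\chi_{E_i}(x)\gtrsim1$, and Taylor's formula gives (5.5).

If $t>2^{-j_i}$, put $\vartheta=t^{-d}|E_i\cap B(x,(N+\sqrt d)t)|$. Then $(2^{j_i}t)^{-d}\le\vartheta\lesssim M\chi_{E_i}(x)$. Therefore
$$Xf_i(x,t)\lesssim2^{-j_is}\big(\chi_{E_i}(x)+\vartheta^{1/v}\big)\lesssim2^{-j_is}(2^{j_i}t)^{d(1/a-1/v)}M_a\chi_{E_i}(x),$$
which proves (5.5).

Since $\sum_i\omega_i(t)^c\lesssim1$ for each $c>0$, subadditivity gives
$$t^{-s}Xf(x,t)\lesssim\sup_i\omega_i(t)^{\epsilon/2}M_a\chi_{E_i}(x).$$
The $L_q((0,\infty),dt/t)$ quasi-norm of the right side is $\lesssim\|(M_a\chi_{E_i}(x))_i\|_{\ell_q}$. Also $L(f)\lesssim\|f\|_\infty\lesssim2^{-Gs}$. For large $G$, (T1) and (5.2) now give $\|f\|_*\lesssim\nu^{1/\mu}$. This completes the proof of (S). ∎

## 6. Necessity of (MD)

Assume that $\|f\|_*\sim\|f\|_{\mathcal E(\Omega)}$ for test functions. By Section 5, (S) holds. As in [HKT], we compare a Sobolev inequality with the size of cut-off functions. Here we must also handle polynomials of higher degree and the nonlocal tails of the functional.

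For $F\in\mathcal E$ put
$$o(x,t)=t^{-d}\inf_{P\in\mathcal P}\|F-P\|_{L_1(B(x,t))},\qquad g(x)=\sup_{t>0}t^{-s}o(x,t).$$
By (T4) on $\mathbb R^d$ with $v=1$ and $T=\infty$, we have $\|g\|_{\mathcal M}\lesssim\|F\|_{\mathcal E}$. Consequently
$$o(x,t)\lesssim t^s\inf_{B(x,t)}g\lesssim t^{s-d/u}\|F\|_{\mathcal E}.\tag{6.1}$$

**Lemma 7.** *There is $\beta>1$ with the following property. For each $F\in\mathcal E$ and each ball $B$ of radius $r$, there is $P\in\mathcal P$ such that $S=\{z\in B:|F(z)-P(z)|\ge1\}$ satisfies*
$$r^{-d/u}\|\chi_S\|_{\mathcal M}\lesssim\big(r^{s-d/u}\|F\|_{\mathcal E}\big)^\beta.$$

*Proof.* We use Hedberg's interpolation idea [He]. Let $P$ be a best $L_1(B)$ approximation to $F$. At a Lebesgue point $z\in B$, compare best approximations on the successive balls $B(z,2^{1-k}r)$ by means of (T6). This gives
$$|F(z)-P(z)|\lesssim\sum_{k\ge0}o(z,2^{1-k}r).$$
Fix $0<\theta<\min\{1,su/d\}$. By (6.1) and the definition of $g$,
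$$o(z,t)\lesssim t^{s-\theta d/u}g(z)^{1-\theta}\|F\|_{\mathcal E}^\theta.$$
Summing the geometric series gives $\chi_S\lesssim(r^{s-\theta d/u}\|F\|_{\mathcal E}^\theta)^{1/(1-\theta)}g$ a.e. Take Morrey quasi-norms and put $\beta=1/(1-\theta)$. ∎

By (S), $\epsilon=\frac12(s+d/v-d/u)$ is positive. Define
$$\Theta(x,r)=r^{-d/u}\|\chi_{\Omega\cap B(x,r)}\|_{\mathcal M},\qquad\Theta^*(x,r)=\sup_{k\in\mathbb N_0}2^{-k\epsilon}\Theta(x,2^kr).$$
Then $\Theta(x,r)^u\le r^{-d}|\Omega\cap B(x,r)|\le|B(0,1)|$, with equality throughout if $r\le\rho(x)$.

**Lemma 8.** *If $r\le1$, $f\in C_c^\infty(B(x,2r))$, $|f|\lesssim1$ and $|\nabla^Nf|\lesssim r^{-N}$, then $\|f\|_*\lesssim r^{d/u-s}\Theta^*(x,r)$.*

*Proof.* We always have $Xf(y,t)\lesssim\min\{1,(t/r)^N\}$. If $|y-x|>4r$, then $Xf(y,t)$ vanishes for $t<|y-x|/(2N)$ and is $O((r/t)^{d/v})$ otherwise. So the $L_q(dt/t)$ quasi-norm of $t^{-s}Xf(y,t)$ is at most a constant times
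$$r^{-s}(1+|y-x|/r)^{-s-d/v}\lesssim r^{-s}\sum_{k\ge0}2^{-k(s+d/v)}\chi_{B(x,2^kr)}(y).$$
The same bound holds for $|f(y)|$ and for $\|f\|_{L_v(B(y,R)\cap\Omega)}$. After restriction to $\Omega$, the $k$-th term of the sum has Morrey quasi-norm at most $r^{d/u}2^{-k\epsilon}\Theta^*(x,r)$. Sum over $k$, using the subadditivity of $\|\cdot\|_{\mathcal M}^{\min\{1,p\}}$. ∎

**Proof of (MD).** Fix $r_0\in(0,1]$ with $2r_0<\operatorname{diam}\Omega$. Given $x_0\in\Omega$, choose a compact curve $\Gamma\subset\Omega$ through $x_0$ with diameter at least $2r_0$. No constant below depends on $x_0$ or $\Gamma$. Fix a power of two $n>\dim\mathcal P$.

We first show that for each $x\in\Gamma$ and $r\le r_0$ there is $y\in\Gamma$ with
$$|y-x|\le r,\qquad\Theta\big(y,r/(4n)\big)\lesssim\Theta^*(x,r)^\beta.\tag{6.2}$$

Choose $y_1,\dots,y_n\in\Gamma$ with $|y_i-x|=ir/n$, and put $E_i=\Omega\cap B(y_i,r/(4n))$. For each $\omega\in\{\pm1\}^n$ there is a function $f_\omega$ as in Lemma 8 that equals $\omega_i$ on $E_i$. By hypothesis, $f_\omega|_\Omega$ has an extension $F_\omega$ with $\|F_\omega\|_{\mathcal E}\lesssim r^{d/u-s}\Theta^*(x,r)$. Lemma 7 on $B(x,2r)$ provides polynomials $P_\omega$ and sets $S_\omega$ with
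$$r^{-d/u}\|\chi_{S_\omega}\|_{\mathcal M}\lesssim\Theta^*(x,r)^\beta.$$
So (6.2) follows once we know that some $E_i$ is contained in $\bigcup_\omega S_\omega$.

Suppose not, and pick $z_i\in E_i\setminus\bigcup_\omega S_\omega$ for every $i$. Since $n>\dim\mathcal P$, there is a nonzero real vector $(c_i)$ with $\sum_ic_iP(z_i)=0$ for all $P\in\mathcal P$. Choose $\omega$ with $\omega_ic_i=|c_i|$. The inequalities $|P_\omega(z_i)-\omega_i|<1$ give $\operatorname{Re}\sum_ic_iP_\omega(z_i)>0$, a contradiction. This proves (6.2).

Next, for $b\in\mathbb N$ we have
$$\Theta^*(y,2^{-b}r)\le C\big(2^{bd/u}\Theta^*(x,r)^\beta+2^{-b\epsilon}\Theta^*(x,r)\big),$$
with $C$ independent of $b$. Indeed, radii $t=2^{k-b}r\le r/(4n)$ give the first term by (6.2). Larger radii satisfy $B(y,t)\subset B(x,8nt)$ and give the second.

Choose $b$ large and then $\eta>0$ small. Then
$$\Theta^*(x,r)\le\eta\quad\Longrightarrow\quad\Theta^*(y,2^{-b}r)\le\tfrac12\Theta^*(x,r).$$
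If $\Theta^*(x_0,r)\le\eta$, iteration gives points $x_k\in\Gamma$ with $\Theta^*(x_k,2^{-bk}r)\to0$. This is impossible, because $B(x_k,2^{-bk}r)\subset\Omega$ for large $k$ by compactness of $\Gamma$.

Hence $\Theta^*(x_0,r)>\eta$ for all $x_0\in\Omega$ and $r\le r_0$. Since $\Theta$ is bounded, there is a fixed $K$ such that $\Theta(x_0,2^kr)>\eta$ for some $k\le K$. Therefore $|\Omega\cap B(x_0,2^Kr)|\ge\eta^ur^d$, which gives (MD). ∎

Sections 3–6 prove Theorems 1 and 2.

## 7. Proof of Theorem 3

One direction is Theorem 2(b). For the converse we may assume $\Omega\ne\mathbb R^d$. We use the hypothesis only for
$$N=p=q=v=T=1,\qquad 0<s<1,\qquad u=d/s,\qquad L(f)=\|f\|_{\mathcal M}.$$
The idea of testing with the quasihyperbolic distance comes from Jones's theorem on BMO [J1]; see [BD] for its local version.

By Theorem 2(a), (MD) holds. By (6.1), elements of $\mathcal E$ have bounded mean oscillation. So if $f$ is real-valued and $E_1,E_2\subset\Omega\cap B(x,t)$ have measure at least $\theta t^d$, then
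$$\inf_{E_2}f-\sup_{E_1}f\le C_\theta\|f\|_{D,\kappa}.\tag{7.1}$$
For locally Lipschitz $f$ we also have
$$\int_0^{\kappa\rho(y)}t^{-s}D_1f(y,t)\frac{dt}t\lesssim\rho(y)^{1-s}\|\nabla f\|_{L_\infty(B(y,\kappa\rho(y)))}.\tag{7.2}$$
Since $\kappa<1$, we have $\rho\sim\rho(y)$ on the ball in (7.2).

**Step 1: (C) holds.** Take $s=1/2$. For $x\in\Omega$ and small $t$, write $\sup_{B(x,t)}\rho=\lambda t$. We need a lower bound for $\lambda$, so we may assume $\lambda\le1$.

Let $f=(1-|\cdot-x|/t)_+$. The right side of (7.2) is $O(\lambda^{1-s}t^{-s})$ and vanishes outside $B(x,Ct)$. Thus $\|f\|_{D,\kappa}\lesssim t^s+\lambda^{1-s}$.

Choose $x'\in\Omega$ with $|x-x'|=2t$. Apply (7.1) to $E_1=\Omega\cap B(x',t)$ and $E_2=\Omega\cap B(x,t/2)$, using (MD). This gives $1\lesssim t^s+\lambda^{1-s}$. So $\lambda\gtrsim1$ for small $t$, which is (C).

**Step 2: a small power of $1/\rho$ is integrable.** By (C), there is $b\in\mathbb N$ such that each sufficiently small dyadic cube has a descendant of generation $b$ that misses $\partial\Omega$. Such a cube therefore has at most $(2^{bd}-1)^k$ descendants of generation $bk$ that meet $\partial\Omega$. Hence, for some $\alpha\in(0,1)$,
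$$|\{y\in\Omega\cap B(x,t):\rho(y)<\lambda t\}|\lesssim\lambda^\alpha t^d\qquad(x\in\mathbb R^d,\ 0<t,\lambda\le1).$$
From now on fix $s<\alpha$. Then $\int_{\Omega\cap B(x,t)}\rho^{-s}\lesssim t^{d-s}$ for $t\le1$. Since $p=1$ and $u=d/s$, it follows that for each fixed $A$,
$$\sup_x\|\rho^{-s}\chi_{\Omega\cap B(x,A)}\|_{\mathcal M}<\infty.\tag{7.3}$$

**Step 3: joining interior points.** Fix $\Lambda\ge1$. Let $t$ be sufficiently small, $|x-y|\le t$, and $\rho(x),\rho(y)\ge t/\Lambda$. We show that $x$ and $y$ are joined by a curve of length $O(t)$ on which $\rho\gtrsim t$.

If $\rho(x)\ge2t$, use the segment. Otherwise let $k(z,x)=\inf_\gamma\int_\gamma\rho^{-1}\,d\ell$, the infimum being over curves in $\Omega$ from $z$ to $x$. Put
$$f(z)=\min\Big\{k(z,x),\ \log_+\frac1{|z-x|+\rho(x)}\Big\}.$$
This function is locally Lipschitz. Since $\rho(z)\le|z-x|+\rho(x)$, we have $|\nabla f|\le1/\rho$ a.e. Moreover $f$ vanishes outside $B(x,1)$, and $\|f\|_{\mathcal M}\le\|\log_+(1/|\cdot|)\|_{L_u}$. The right side of (7.2) is $\lesssim\rho^{-s}\chi_{B(x,A)}$ with $A=A(\kappa)$. So (7.3) gives $\|f\|_{D,\kappa}\lesssim1$.

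On $B(x,t/(2\Lambda))$ we have $f\le1$. On $B(y,t/(2\Lambda))$ we have
$$f\ge\min\{k(x,y)-1,\ \log(1/(4t))\}.$$
By (7.1) this minimum is bounded by a constant. For small $t$ we conclude that $k(x,y)<K$, with $K$ independent of $x,y,t$.

Take a curve from $x$ to $y$ with $\int_\gamma\rho^{-1}d\ell<K$. On it $e^{-K}\le\rho/\rho(x)\le e^K$, so its length is at most $2Ke^Kt$. This is the required curve.

**Step 4: conclusion.** Let $x,y\in\Omega$ with $t=|x-y|$ small. For $i\ge0$, let $x_i$ and $y_i$ be points given by (C) for $x$ and $y$ at scale $2^{-i}t$. For large $i$ we take $x_i=x$ and $y_i=y$.

Use Step 3 with $\Lambda=3/c_0$ to join $x_{i+1}$ to $x_i$, $x_0$ to $y_0$, and $y_i$ to $y_{i+1}$. The resulting curve from $x$ to $y$ has length $\lesssim\sum_i2^{-i}t\lesssim t$. On its pieces of index $i$,
$$\rho(z)\gtrsim2^{-i}t\gtrsim\min\{|z-x|,|z-y|\}.$$
Thus $\Omega$ is locally uniform. ∎

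## 8. Measure density does not suffice for higher differences

**Proposition 9.** *There is a domain $\Omega\subset\mathbb R^3$ satisfying (MD) for which $\|\cdot\|_{D,\infty}$ fails to characterize $\mathcal E(\Omega)$ whenever $N\ge2$, (S) holds and $s>3/u$.*

*Proof.* Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. Let $w(\lambda)=\lambda^{1+\mathrm i\pi/\log2}$ and $w(0)=0$. Then $|w(\lambda)|=\lambda$ and $w(2\lambda)=-2w(\lambda)$. The closed sets
$$\Gamma_1=\{(w(\lambda),0):\lambda\ge0\},\qquad\Gamma_2=\{(-w(\lambda)/4,\lambda):\lambda\ge0\}$$
are invariant under the similarities $(\xi,\tau)\mapsto(w(\lambda)\xi,\lambda\tau)$, $\lambda>0$.

Suppose $x+y=2z$ with $x\in\Gamma_i$, $y\in\Gamma_j$, $z\in\Gamma_k$, and $i,j,k$ not all equal. We claim that $x=y=z=0$.

- If exactly one index is $2$, the last coordinate shows that the corresponding point is $0$. The other two points then satisfy $w(\lambda')=2w(\lambda)$ or $w(\lambda')=-w(\lambda)$. Either relation forces $\lambda=\lambda'=0$.
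- If $i=j=2$ and $k=1$, the last coordinate gives $x=y=0$.
- By symmetry, the remaining case is $i=1$ and $j=k=2$. If $z=(-w(\lambda)/4,\lambda)$, then $y=(w(\lambda)/2,2\lambda)$ and $x=(-w(\lambda),0)$. This $x$ lies in $\Gamma_1$ only if $\lambda=0$.

Put $H_i=\bigcup_{x\in\Gamma_i\setminus\{0\}}B(x,\eta|x|)$. For small $\eta>0$, no three-term progression in $H_1\cup H_2$ meets both sets. Otherwise we could normalize such progressions by a similarity to have largest modulus $1$ and let $\eta\to0$, contradicting the claim. In particular $H_1\cap H_2=\emptyset$.

Let $\Omega=H_1\cup H_2\cup\{|x|>1\}$, which is connected. Condition (MD) is clear at points with $|x|>1$. For $x\in B(x',\eta|x'|)\subset H_i$ and $t\le4|x'|$, intersect $B(x,t)$ with that ball. For $t>4|x'|$, use $B(0,t/2)\subset B(x,t)$ and $|H_i\cap B(0,t/2)|=ct^3$.

Let $f=\zeta\chi_{H_1}$, where $\zeta\in C_c^\infty(B(0,1/2))$ equals $1$ near $0$. If $h\in V(x,1/(2N))$, then the nodes $x+kh$ either all miss $\operatorname{supp}\zeta$ or all lie in a single $H_i$; here we use $N\ge2$. Hence $D_vf(x,t)\lesssim\min\{1,t^N\}$. The computation in Lemma 8 then gives $\|f\|_{D,\infty}<\infty$.

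For $s>3/u$, elements of $\mathcal E$ are continuous, by (6.1) and Campanato's theorem. But $f$ has no continuous extension to the origin. So $f\notin\mathcal E(\Omega)$. ∎
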